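\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\fp}{\FF_p}
\newcommand{\sett}[2]{\left\{ #1 \,:\, #2 \right\}}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\Var}{Var}

\title{A R\'edei--Megyesi theorem for point sets of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

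\maketitle

\begin{abstract}
 Ghidelli asked whether a set of $np-r$ points in $\AG(2,p)$, with $p$ prime and $0 \leq r < p$, is either covered by $n$ lines or has at least $\frac{p+3-r}{2}$ special directions.
 This is known to be false in general.
 We prove that it is true up to an error term $\sqrt{np}$, for all $n$ and $r$.
 In particular, a set of fixed density outside $[\frac14,\frac34]$ is either a union of parallel lines or is inequidistributed from a positive proportion of all directions.

 We also prove a theorem of this type in every finite translation plane, Desarguesian or not.
 If the plane has characteristic $p$, then a set of density $\alpha \leq \frac1{3400}$ that is not a union of parallel lines is inequidistributed from at least $\frac{p+3}2 - 4\alpha p$ directions.
 The main term is best possible, and the result extends to integer multisets.
 It rests on a lower bound for the variance of a polynomial over $\fp$ which holds for all degrees below $\frac{p-1}2$.
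\end{abstract}

\section{Introduction}

\subsection{Previous work}

Throughout, $p$ is a prime and $\AG(2,q)$ is the Desarguesian affine plane with point set $\FF_q^2$.
A \emph{direction} of an affine plane is a parallel class of lines.
In $\AG(2,q)$ we write $(m)$ for the class of lines with slope $m \in \FF_q \cup \{\infty\}$.

R\'edei and Megyesi \cite{Redei} proved that the lines joining $p$ non-collinear points of $\AG(2,p)$ have at least $\frac{p+3}2$ directions.
Sz\H onyi \cite{Szonyi99} obtained the bound $\frac{p+3-r}2$ for $p-r$ non-collinear points.
Larger sets span lines in all directions, and for those sets one asks how evenly the points are spread over a parallel class.

\begin{df}
 An \emph{integer multiset} $S$ in an affine plane of order $q$ is given by an integer-valued function $\mu_S$ on the points.
 We write $|S|$ and $|S \cap \ell|$ for the sums of $\mu_S$ over the plane and over a line $\ell$.
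 We call $S$ \emph{equidistributed} from a direction if $|S \cap \ell| = |S|/q$ for every line $\ell$ with that direction, and \emph{inequidistributed} otherwise.

 If $S$ is an ordinary set, its \emph{density} is $|S|/q^2$.
 A direction is \emph{special} for $S$ if some line $\ell$ with that direction satisfies $|S \cap \ell| \notin \{ \lfloor |S|/q \rfloor, \lceil |S|/q \rceil \}$.
\end{df}

When $q$ divides $|S|$, the special directions are the inequidistributed ones.
Special directions were introduced by Ghidelli, who proved the following bound.

\begin{thm}[{\cite[Theorem 1.3]{Ghidelli}}]
 \label{Thm:Ghidelli}
 A set of $np-r$ points in $\AG(2,p)$, with $1 \leq n \leq p$ and $0 \leq r < p$, is covered by $n$ lines or has at least $\frac{p+n+2-r}{n+1}$ special directions.
\end{thm}

This bound decays like $p/n$.
Ghidelli \cite[Problem 1.4]{Ghidelli} asked if the classical bound $\frac{p+3-r}2$ remains valid for every $n$.
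Kiss and Somlai \cite{KS} found a counterexample: the triangle $\sett{(x,y)}{0 \leq x < y \leq p-1}$, whose density is close to $\frac12$, has only three special directions.
They also classified the sets of size divisible by $p$ with three special directions, and Wang \cite{Wang} did the same for four.
The following gap theorem is due to Ghidelli, Kiss and Somlai.

\begin{thm}[{\cite{GKS}}]
 \label{Thm:GKS}
 If $4 \leq k \leq \frac{\sqrt p}{8(2+\log p)}$, then no point set of $\AG(2,p)$ is inequidistributed from exactly $k$ directions.
\end{thm}

Its proof uses Weil's bound for polynomials of degree up to $k-2$, and therefore stops at $k \approx \sqrt p$.
For sets of $p^{3/2}$ or more points, neither Theorem \ref{Thm:Ghidelli} nor Theorem \ref{Thm:GKS} gives more than about $\sqrt p$ directions.

Now consider planes of order $q = p^h$ with $h > 1$.
Adriaensen, Sz\H onyi and Weiner \cite{ASW} showed that $nq$ points of $\AG(2,q)$ form a union of $n$ lines or have at least $\frac pn + 1$ special directions.
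Adriaensen, Csajb\'ok and Weiner \cite{ACW} classified the sets and integer multisets with three inequidistributed directions in all finite translation planes.
They also showed that a set in $\AG(2,p)$ can be lifted to a set in $\AG(2,q)$ with the same density and the same inequidistributed directions \cite[Proposition 4.3]{ACW}.
Thus the number of directions that one can hope to guarantee is governed by the characteristic of the plane.

\subsection{Main results}

In Section \ref{Sec:Prime}, we show that the bound proposed by Ghidelli is correct up to an error term, which is of lower order for all sets of $o(p^2)$ points.

\begin{thm}
 \label{Thm:Prime}
 Let $p \geq 5$ be prime, and let $S$ be a set of $np-r$ points in $\AG(2,p)$, with $1 \leq n \leq p$ and $0 \leq r < p$.
 Then $S$ is covered by $n$ lines, or it has more than
 \[
  \frac{p+3-r}2 - \sqrt{np}
 \]
 special directions.
\end{thm}

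The bound stays linear in $p$ for half of all densities.

\begin{crl}
 \label{Crl:Density}
 Let $p \geq 5$ be prime, and let $S$ be a set of density $\alpha$ or $1-\alpha$ in $\AG(2,p)$ that is not a union of parallel lines.
 Then $S$ is inequidistributed from more than $\left(\frac12 - \sqrt\alpha\right)p + \frac32$ directions.
\end{crl}

Example \ref{Ex:Sharp} shows that $\frac{p+3}2$ directions occur at every density, so the order of magnitude is correct for each fixed $\alpha < \frac14$.
It also shows that some error term is needed already for $n=2$.

\bigskip

In Section \ref{Sec:Translation}, we treat translation planes by a different method.
The order of such a plane is a power of a prime, which is called its \emph{characteristic}.
For an integer multiset $S$, let $\Var(S)$ denote the variance of $\mu_S$ at a uniformly random point.

\begin{thm}
 \label{Thm:Multisets}
 Let $S$ be an integer multiset in a finite translation plane of characteristic $p$, inequidistributed from exactly $k$ directions.
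 Suppose that $\mu_S$ is not an integer linear combination of multiplicity functions of lines.
 Then
 \[
  k \geq \frac{p+3}2 - 850\, p \Var(S).
 \]
 If $\Var(S) \leq \frac1{3400}$, then the constant $850$ can be replaced by $4$.
\end{thm}

For ordinary sets, this takes the following form.

\begin{thm}
 \label{Thm:Translation}
 Let $S$ be a set of density $\alpha \leq \frac1{3400}$ in a finite translation plane of characteristic $p$.
 Then $S$ is a union of parallel lines, or it is inequidistributed from at least $\frac{p+3}2 - 4 \alpha p$ directions.
\end{thm}

We do not obtain a linear bound at all densities.
It remains open whether there is a constant $c>0$ such that every point set of $\AG(2,p)$ is inequidistributed from at most $3$ or at least $cp$ directions.
By Corollary \ref{Crl:Density}, the densities of a sequence of counterexamples can only accumulate in $[\frac14,\frac34]$.

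\section{Equidistribution and moments}
\label{Sec:Moments}

We first recall how a multiset is recovered from its intersection numbers, see \cite{KS} and \cite[Lemma 2.1]{ACW}.
Let $S$ be an integer multiset in an affine plane of order $q$, and number the directions from $1$ to $q+1$.
For a point $P$, let $\ell_i(P)$ be the line through $P$ with the $i$-th direction, and put
\[
 g_i(P) = \frac{|S \cap \ell_i(P)|}{q} - \frac{|S|}{q^2}.
\]
The function $g_i$ has mean zero, and it vanishes if and only if $S$ is equidistributed from the $i$-th direction.

\begin{lm}
 \label{Lm:Decomposition}
 We have $\mu_S = |S|/q^2 + \sum_i g_i$ and $\Var(S) = \sum_i \Var(g_i)$.
\end{lm}

\begin{proof}
 The first identity follows from $\sum_i |S \cap \ell_i(P)| = |S| + q\mu_S(P)$.
 For $i \neq j$ and a uniformly random point $P$, the lines $\ell_i(P)$ and $\ell_j(P)$ are independent.
 This gives the second identity.
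\end{proof}

For the remainder of this section, the plane is $\AG(2,p)$.
Let $K$ be the algebraic closure of $\fp$.
We often use that $\sum_{t \in \fp} f(t) = 0$ for every polynomial $f$ of degree at most $p-2$.

\begin{df}
 A function $w: \fp^2 \to \fp$ has \emph{vanishing moments up to degree $s$} if $\sum_{P} w(P) H(P) = 0$ for every $H \in K[X,Y]$ of degree at most $s$.
\end{df}

The next lemma is the usual power sum argument, compare \cite{LS, KS, ASW}.

\begin{lm}
 \label{Lm:Moments}
 Let $S$ be an integer multiset in $\AG(2,p)$ with at most $k$ inequidistributed directions, where $2 \leq k \leq p$.
 Let $w$ be the reduction of $\mu_S$ modulo $p$.
 Then $w$ has vanishing moments up to degree $p-k$, and $w$ is given by a polynomial $W \in \fp[X,Y]$ of degree at most $p+k-3$.
\end{lm}

\begin{proof}
 Let $0 \leq j \leq p-k$, and consider the form $\sum_{(x,y)} w(x,y)(ux+vy)^j$ in $u$ and $v$.
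 Since $j \leq p-2$, it vanishes at $(u:v)$ whenever all lines $uX+vY=t$ meet $S$ in the same number of points.
 Thus it has at least $p+1-k > j$ projective zeros, and is the zero form.
 The coefficients $\binom ji$ are non-zero modulo $p$, so all moments of degree $j$ vanish.

 Let $W$ be the polynomial representing $w$ with degree at most $p-1$ in each variable.
 For $1 \leq i,j \leq p-1$, its coefficient of $X^iY^j$ equals $\sum_{(x,y)} w(x,y) x^{p-1-i}y^{p-1-j}$.
 If $i,j \leq p-1$ and $i+j \geq p+k-2$, then $i$ and $j$ are positive, and this moment has degree at most $p-k$.
 Hence the coefficient is zero.
\end{proof}

Vanishing moments halve the number of conditions that the support imposes on curves.
This is the familiar dimension bound for self-orthogonal codes.

\begin{lm}
 \label{Lm:Curve}
 Suppose that $w: \fp^2 \to \fp$ has vanishing moments up to degree $2e$, and that its support $\Omega$ has fewer than $(e+1)(e+2)$ points.
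 Then some non-zero polynomial of degree at most $e$ vanishes on $\Omega$.
\end{lm}

\begin{proof}
 The bilinear form $(f,f') \mapsto \sum_{P \in \Omega} w(P) f(P) f'(P)$ on $K^\Omega$ is non-degenerate.
 The restrictions of the polynomials of degree at most $e$ form a totally isotropic subspace.
 Its dimension is at most $|\Omega|/2 < \binom{e+2}2$, so the restriction map is not injective.
\end{proof}

\section{Special directions in planes of prime order}
\label{Sec:Prime}

In this section, we prove Theorem \ref{Thm:Prime}.
We show that a curve of small degree through a set with few inequidistributed directions can be taken to be invariant under the derivation
\[
 \vartheta = (X^p-X)\frac{\partial}{\partial X} + (Y^p-Y)\frac{\partial}{\partial Y},
\]
and that this forces it to be a union of lines.
Linear relations between the values of low-degree polynomials, and a homogeneous version of $\vartheta$, also appear in the recent proof of the strong cylinder conjecture by Deng, Li and Zhang \cite{DLZ}.

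\subsection{From curves to lines}

The following lemma is essentially due to St\"ohr and Voloch \cite{SV}.
We include its short proof.
A \emph{rational line} is a polynomial of degree one over $\fp$, up to a non-zero factor in $K$.

\begin{lm}
 \label{Lm:SV}
 Let $G \in K[X,Y]$ be irreducible of degree $\delta < p$, and suppose that $G$ is not a rational line.
 Then $G$ does not divide $\vartheta G$, and $G$ has at most $\frac12\delta(\delta+p-1)$ zeros in $\fp^2$.
\end{lm}

\begin{proof}
 Since $\delta < p$, one of the partial derivatives of $G$ is non-zero, say $G_Y$.
 Choose a point $(a,b) \in K^2$ where $G$ vanishes and $G_Y$ does not.
 Put $x = a+t$, and let $y \in K[[t]]$ be the solution of $G(x,y) = 0$ with constant term $b$.
 Suppose that $G$ divides $\vartheta G$.
 As $G_X(x,y) + G_Y(x,y) y' = 0$, we find
 \begin{equation}
  \label{Eq:Frobenius}
  y^p - y = (x^p-x)y'.
 \end{equation}
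 Differentiating gives $y''=0$, so $y \equiv b+mt \pmod{t^p}$ for some $m \in K$.
 The polynomial $G(a+t,b+mt)$ has degree less than $p$ and is divisible by $t^p$, hence it is zero.
 Therefore $G$ is a scalar multiple of $Y-mX-c$ for some $c \in K$.
 Substituting $y = mx+c$ in \eqref{Eq:Frobenius} gives $m^p=m$ and $c^p=c$, a contradiction.

 It follows that $G$ and $G + \vartheta G$ are coprime.
 For $a \in \fp$ we have $X^p-X = (X-a)^p-(X-a)$, and similarly for $Y$.
 Thus $G+\vartheta G$ vanishes to order at least two at every zero of $G$ in $\fp^2$.
 Its degree is at most $\delta+p-1$, and B\'ezout's theorem gives the bound.
\end{proof}

Write $T = X^p-X$ and $U = Y^p-Y$.
Division with remainder shows that a polynomial $H \in K[X,Y]$ vanishing on $\fp^2$ can be written as $AT+BU$ with $\deg A, \deg B \leq \deg H - p$, see \cite[Theorem 1.1]{Alon}.
The next proposition is the main step of the proof.

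\begin{prop}
 \label{Prop:Lines}
 Let $S$ be an integer multiset in $\AG(2,p)$ with at most $k$ inequidistributed directions, where $2 \leq k \leq p$.
 Let $w$ be the reduction of $\mu_S$ modulo $p$, and suppose that $w(P) \in \{0,1\}$ for all but at most $r$ points $P$.
 Suppose also that a non-zero polynomial of degree at most $e$ vanishes on the support $\Omega$ of $w$, where
 \[
  2e+2k+r \leq p+5.
 \]
 Then there are distinct lines $\ell_1, \dots, \ell_t$ with $t \leq e$, such that $\mu_S \equiv \mu_{\ell_1} + \dots + \mu_{\ell_t} \pmod p$.
\end{prop}

\begin{proof}
 We may assume that $\Omega$ is non-empty.
 Let $G \in K[X,Y]$ be a non-zero polynomial of least degree that vanishes on $\Omega$.
 Then $G$ is squarefree, and its degree $t$ satisfies $1 \leq t \leq e \leq \frac{p+1}2 < p$.
 Take $W$ as in Lemma \ref{Lm:Moments}.
 The product $GW$ vanishes on $\fp^2$, so
 \begin{equation}
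  \label{Eq:GW}
  GW = AT+BU, \qquad \deg A, \deg B \leq t+k-3.
 \end{equation}
 No irreducible factor $G_0$ of $G$ divides both $A$ and $B$.
 Otherwise $(G/G_0)W$ would vanish on $\fp^2$, and $G/G_0$ would vanish on $\Omega$.

 Differentiate \eqref{Eq:GW} with respect to $X$ and evaluate at a point $P \in \Omega$.
 Since $G$, $T$ and $U$ vanish at $P$, this gives
 \[
  G_X(P) w(P) = -A(P).
 \]
 Hence $A+G_X$ vanishes at all but at most $r$ points of $\Omega$.
 Through each exceptional point, choose a line over $K$ that is not a component of $G$, and let $\Phi$ be the product of the equations of these lines.
 Then $H = \Phi \cdot (A+G_X)$ vanishes on $\Omega$ and has degree at most $r+t+k-3$.
 As before, we can write
 \begin{equation}
  \label{Eq:HW}
  HW = A'T+B'U, \qquad \deg A', \deg B' \leq r+t+2k-6.
 \end{equation}
 Eliminating $W$ from \eqref{Eq:GW} and \eqref{Eq:HW} yields
 \[
  (HA-GA')\,T = (GB'-HB)\,U.
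 \]
 The polynomials in brackets have degree at most $r+2t+2k-6 < p$, while $T$ and $U$ are coprime of degree $p$.
 So both brackets are zero, and $G$ divides $HA$ and $HB$.
 Every irreducible factor of $G$ therefore divides $H$.
 As $G$ is squarefree and coprime to $\Phi$, we conclude that $A+G_X = GC$ for some polynomial $C$.
 By symmetry, $B+G_Y = GD$ for some polynomial $D$.
 Now \eqref{Eq:GW} becomes
 \begin{equation}
  \label{Eq:Invariant}
  GW = -\vartheta G + G \cdot (CT+DU).
 \end{equation}

 In particular, $G$ divides $\vartheta G$.
 Since $G$ is squarefree, the Leibniz rule shows that each irreducible factor $G_0$ divides $\vartheta G_0$.
 By Lemma \ref{Lm:SV}, $G$ is a scalar multiple of $L_1 \cdots L_t$, where the $L_i \in \fp[X,Y]$ define distinct lines $\ell_i$.
 We have $\vartheta L_i = L_i^p-L_i$, so dividing \eqref{Eq:Invariant} by $G$ gives
 \[
  W = \sum_{i=1}^t \left(1-L_i^{p-1}\right) + CT+DU.
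 \]
 On $\fp^2$, the right-hand side is the reduction of $\mu_{\ell_1} + \dots + \mu_{\ell_t}$.
\end{proof}

\subsection{A bound for special directions}

To deal with sizes that are not divisible by $p$, we add the missing points.
This follows Sz\H onyi's method \cite{Szonyi96} for sets of fewer than $p$ points.
In our setting, the new points may already belong to the set.

\begin{lm}
 \label{Lm:Completion}
 Let $S$ be a set of $np-r$ points in $\AG(2,p)$, with $0 \leq r \leq p-2$, having $k < \frac{p+1-r}2$ special directions.
 Then there is a set $S'$ of $r$ points such that the multiset with multiplicity function $\mu_S+\mu_{S'}$ has at most $\max\{k,1\}$ inequidistributed directions.
\end{lm}

\begin{proof}
 We may assume that $r \geq 1$, and that $(\infty)$ is special if $k \geq 1$.
 The set $E$ of non-special slopes in $\fp$ then has size $p+1-\max\{k,1\} \geq p-k$.
 For $m \in E$, exactly $r$ of the lines $Y=mX+b$ contain $n-1$ points of $S$, and the others contain $n$.
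 Let $Q_m(Z)$ be the monic polynomial whose roots are these $r$ values of $b$.
 Then
 \[
  Q_m(Z) \prod_{(x,y) \in S} \bigl(Z-(y-mx)\bigr) = (Z^p-Z)^n.
 \]
 Define polynomials $h_j(M)$, of degree at most $j$, by
 \[
  \prod_{(x,y) \in S} \bigl(1-(y-Mx)z\bigr)^{-1} = \sum_{j \geq 0} h_j(M) z^j.
 \]
 Substituting $Z = 1/z$ gives $z^rQ_m(1/z) = (1-z^{p-1})^n \sum_j h_j(m)z^j$.
 Since $r \leq p-2$, it follows that $Q_m(Z) = Q(Z,m)$ for all $m \in E$, where
 \[
  Q(Z,M) = \sum_{j=0}^r h_j(M) Z^{r-j}.
 \]

 The total degree of $Q$ equals its degree in $Z$, so the same holds for each irreducible factor $G$ of $Q$ over $K$.
 Let $\delta \leq r$ be the degree of $G$.
 For $m \in E$, the polynomial $G(Z,m)$ has degree $\delta$ and divides $Q_m$, so it has $\delta$ distinct roots in $\fp$.
 Thus the number of zeros of $G$ in $\fp^2$ is at least
 \[
  \delta(p-k) > \tfrac12\delta(r+p-1) \geq \tfrac12\delta(\delta+p-1).
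 \]
 By Lemma \ref{Lm:SV}, $G$ is a rational line.
 Hence $Q = \prod_{i=1}^r \bigl(Z-(y_i-Mx_i)\bigr)$ for certain points $(x_i,y_i) \in \fp^2$, which are distinct because $Q_m$ has distinct roots.
 After adding these points to $S$, every line with slope in $E$ contains $n$ points.
\end{proof}

\noindent {\bf Theorem \ref{Thm:Prime}.}
{\it Let $p \geq 5$ be prime, and let $S$ be a set of $np-r$ points in $\AG(2,p)$, with $1 \leq n \leq p$ and $0 \leq r < p$.
Then $S$ is covered by $n$ lines, or it has more than $\frac{p+3-r}2 - \sqrt{np}$ special directions.}

\begin{proof}
 Suppose that $S$ has $k \leq \frac{p+3-r}2 - \sqrt{np}$ special directions.
 As $\sqrt{np} > 2$, we have $0 \leq k < \frac{p-1-r}2$, so Lemma \ref{Lm:Completion} applies.
 It gives a multiset $S^*$ of size $np$ that contains $S$ and has at most $\max\{k,1\}$ inequidistributed directions.
 Its multiplicities lie in $\{0,1,2\}$, and at most $r$ of them are equal to $2$.

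 If $k \leq 1$, then $\mu_{S^*}$ is constant on each line of some parallel class by Lemma \ref{Lm:Decomposition}.
 Its support then consists of at most $n$ lines.

 Now let $k \geq 2$, and put $e = \lceil \sqrt{np}\, \rceil - 1$.
 Since $e < \sqrt{np}$, our assumption gives
 \[
  2e+2k+r \leq p+2,
 \]
 and in particular $2e \leq p-k$.
 The support of $S^*$ has at most $np < (e+1)(e+2)$ points.
 By Lemmas \ref{Lm:Moments} and \ref{Lm:Curve}, a non-zero polynomial of degree at most $e$ vanishes on it.
 Proposition \ref{Prop:Lines} gives $\mu_{S^*} \equiv \mu_{\ell_1} + \dots + \mu_{\ell_t} \pmod p$ with $t \leq e < p$.
 Both sides take values in $\{0,\dots,p-1\}$, so they are equal.
 Comparing sizes shows that $t=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Crl:Density}]
 Passing to the complement changes neither the inequidistributed directions nor the property of being a union of parallel lines.
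 So we may assume that $|S| = \alpha p^2$.
 If $p$ does not divide $|S|$, then all $p+1$ directions are inequidistributed.
 Otherwise, apply Theorem \ref{Thm:Prime} with $r=0$, and note that $n$ lines can only cover $np$ points if they are parallel.
\end{proof}

The following examples are built from the classical extremal set for the R\'edei--Megyesi theorem, see \cite{LS}.
We write $\chi$ for the quadratic character of $\fp$, with $\chi(0)=0$.

\begin{ex}
 \label{Ex:Sharp}
 Let $p \geq 5$.
 For $\varepsilon = \pm1$, consider the set of $p$ points
 \[
  S_\varepsilon = \{(0,0)\} \cup \sett{(x,0)}{\chi(x) = \varepsilon} \cup \sett{(0,y)}{\chi(y) = \varepsilon}.
 \]
 For $m \neq 0$, the line $Y=mX+b$ meets $S_\varepsilon$ in $1+\frac12\varepsilon\chi(b)(1+\chi(-m))$ points.
 \begin{enumerate}
  \item The set $S_1$ is inequidistributed from $(0)$, $(\infty)$, and the directions $(m)$ with $\chi(-m)=1$.
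  This does not change if we add some of the lines $X=a$ with $\chi(a)=-1$, or pass to the complement.
  Hence for every $1 \leq n \leq p-1$, there is a set of $np$ points with exactly $\frac{p+3}2$ inequidistributed directions.
  \item The sets $S_1$ and $S_{-1}+(1,-1)$ can only meet in $(1,0)$ or $(0,-1)$, and neither point lies in both.
  For $m \neq 0$, their union meets the line $Y=mX+b$ in
  \[
   2+\tfrac12\bigl(\chi(b)-\chi(b+m+1)\bigr)\bigl(1+\chi(-m)\bigr)
  \]
  points.
  So the direction $(-1)$ has become equidistributed, and we obtain a set of $2p$ points with exactly $\frac{p+1}2$ special directions.
 \end{enumerate}
 By \cite[Proposition 4.3]{ACW}, both examples lift to $\AG(2,p^h)$ for every $h$.
 Thus the main term in Theorem \ref{Thm:Translation} cannot be increased, and the error term cannot be omitted.
\end{ex}

\begin{rmk}
 The threshold $\frac14$ in Corollary \ref{Crl:Density} comes from Lemma \ref{Lm:Curve}, which is essentially sharp.
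 Let $w(x,y) = xy$ if $\chi(x)=\chi(y)=1$, and $w(x,y)=0$ otherwise.
 This function has vanishing moments up to degree $p-4$.
 Its support has $\frac14(p-1)^2$ points and lies on no curve of degree less than $\frac{p-1}2$.
\end{rmk}

\section{Inequidistributed directions in translation planes}
\label{Sec:Translation}

In this section, we prove Theorems \ref{Thm:Multisets} and \ref{Thm:Translation}.
As in \cite{GKS}, we bound the contribution of each direction to the variance from below.
The new ingredient is a replacement for Weil's bound that works for degrees linear in $p$.

\subsection{The variance of a polynomial}

For $a \in \fp$, the fraction $a/p$ is a well-defined element of $\RR/\ZZ$.

\begin{prop}
 \label{Prop:Variance}
 Let $p \geq 5$, and let $F \in \fp[X]$ be a non-constant polynomial of degree at most $d$, where $d < \frac{p-1}2$.
 Suppose that $g: \fp \to \RR$ satisfies $g(x) \equiv c + F(x)/p \pmod 1$ for some $c \in \RR$.
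 Then
 \[
  \sum_{x \in \fp} g(x)^2 \geq \frac{p-1-2d}{\min\{p,\, 850d\}}.
 \]
\end{prop}

The proof has two parts, and each uses a sum of values of $g$ that is forced to be an integer.
The first part ends with Newton's identities, as in the bound for Lee-metric BCH codes \cite{RS}; see \cite{Somlai} for a related approach to R\'edei's theorem.
The second part uses the standard fact that limited independence controls characteristic functions, as in \cite{KNW}.

\begin{proof}
 Choose $c$ and $g$ so that $V = \sum_x g(x)^2$ is minimal.
 We may add a real constant to $g$, and we may add an integer to any of its values.
 Therefore
 \begin{equation}
  \label{Eq:Minimal}
  \sum_x g(x) = 0, \qquad |g(x)| \leq \tfrac12, \qquad \sum_x \|g(x)-c'\|^2 \geq V \text{ for all } c' \in \RR,
 \end{equation}
 where $\|\cdot\|$ is the distance to the nearest integer.
 Since $F$ is non-constant, $V>0$.
 The function $f = p(g-c)$ is integer-valued and reduces to $F$ modulo $p$.

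 \bigskip

 (1) We first show that $V \geq (p-1-2d)/p$.
 For $b \in \fp$, put
 \[
  N(b) = \sum_x \chi(x) g(b-x) = \frac1p \sum_x \chi(x) f(b-x).
 \]
 The polynomial $X^{(p-1)/2}F(b-X)$ has degree less than $p-1$, so $N(b)$ is an integer.
 Moreover, $\sum_b N(b)=0$.
 Let $\zeta$ be any primitive $p$-th root of unity, and let $\gamma = \sum_x \chi(x)\zeta^x$ be the Gauss sum, which satisfies $\gamma^2 = \pm p$.
 Then
 \begin{equation}
  \label{Eq:Gauss}
  \sum_b N(b)\zeta^b = \gamma \sum_x g(x)\zeta^x = \frac{\gamma}{p} \sum_x f(x) \zeta^x.
 \end{equation}
 By Parseval's identity, $\sum_b N(b)^2 = pV > 0$.

 In $\ZZ[\zeta]$, the element $\lambda = \zeta-1$ is prime, and $p$ is a unit multiple of $\lambda^{p-1}$.
 Let $u: \fp \to \ZZ$ and $s \leq p-1$.
 Expanding $\zeta^x = \sum_i \binom xi \lambda^i$ shows that $\lambda^s$ divides $\sum_x u(x)\zeta^x$ if and only if $\sum_x u(x)x^i \equiv 0 \pmod p$ for all $0 \leq i < s$.
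 This applies to $u=f$ with $s = p-1-d$.
 As $\gamma$ is a unit multiple of $\lambda^{(p-1)/2}$, we deduce from \eqref{Eq:Gauss} that
 \[
  \sum_b N(b) b^i \equiv 0 \pmod p \qquad \text{for } 0 \leq i < \frac{p-1}2-d.
 \]

 The positive and negative parts of $N$ define two disjoint multisets in $\fp$ of the same size $m \geq 1$.
 If $m < \frac{p-1}2-d$, then their first $m$ power sums agree, and Newton's identities imply that the multisets coincide.
 This is impossible, so
 \[
  pV = \sum_b N(b)^2 \geq \sum_b |N(b)| = 2m \geq p-1-2d.
 \]

 (2) It remains to show that $V \geq (p-1-2d)/(850d)$.
 By (1), we may assume that $4d \leq p-1$, and then $V \geq \frac{p-1}{2p} \geq \frac25$.
 Let $j = \lfloor (p-2)/d \rfloor$, and let $R$ be the even number among $j$ and $j+1$.
 Choose $Q \in \fp[X]$ uniformly at random among the polynomials of degree at most $j$, and put
 \[
  Z = \sum_{x \in \fp} g(Q(x)).
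 \]
 Since $F(Q(X))$ has degree at most $p-2$, we have $Z \equiv pc \pmod 1$ for every $Q$.
 For $Q=X$ we have $Z=0$.
 Hence $Z$ is always an integer.

 Let $Z'$ be the sum of the values of $g$ at $p$ independent uniformly random elements of $\fp$.
 Any $j+1$ of the values $Q(x)$ are independent and uniform, so $Z$ and $Z'$ have the same moments up to order $R$.
 The Taylor polynomial of order $R-1$ of $\cos u$ has error at most $u^R/R!$.
 Since $\cos(2\pi Z)=1$, this gives
 \begin{equation}
  \label{Eq:Taylor}
  1 - \EE \cos(2\pi Z') \leq 2\, \frac{\EE (2\pi Z')^R}{R!} \leq 2 \left(\frac\pi4\right)^R \EE \cosh(8Z').
 \end{equation}

 We estimate both sides using \eqref{Eq:Minimal}.
 We have $\cos(2\pi u) \leq 1-8\|u\|^2$ for all real $u$.
 So for a suitable $c'$,
 \[
  \left| \frac1p \sum_x e^{2\pi i g(x)} \right| = \frac1p \sum_x \cos\bigl(2\pi(g(x)-c')\bigr) \leq 1 - \frac{8V}p.
 \]
 Hence $\EE \cos(2\pi Z') \leq e^{-8V} < 0.05$.
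 Next, $e^u \leq 1+u+\frac{e^4-5}{16}u^2$ for $|u| \leq 4$, and therefore
 \[
  \frac1p \sum_x e^{\pm 8g(x)} \leq 1 + \frac{4(e^4-5)V}p \leq e^{199V/p}.
 \]
 Hence $\EE \cosh(8Z') \leq e^{199V}$.
 Taking logarithms in \eqref{Eq:Taylor}, we obtain
 \[
  0.24\, R \leq R \log \frac4\pi \leq 199V + \log\frac2{0.95} \leq 201V.
 \]
 Thus $850V \geq R \geq j \geq (p-1-d)/d$, which completes the proof.
\end{proof}

Functions as in Proposition \ref{Prop:Variance} can be recognised by their differences.
The following fact is well known.
We write $\Delta\phi(x) = \phi(x+1)-\phi(x)$.

\begin{lm}
 \label{Lm:Differences}
 Suppose that $\phi: \fp \to \RR/\ZZ$ satisfies $\Delta^{d+1}\phi = 0$, with $d<p$.
 Then $\phi(x) = \phi(0) + F(x)/p$ for some $F \in \fp[X]$ of degree at most $d$.
\end{lm}

\begin{proof}
 Since $(1+\Delta)^p$ is the identity and $\Delta^p\phi=0$, we have $\sum_{j=1}^{p-1} \binom pj \Delta^{i+j-1}\phi = 0$ for every $i \geq 1$.
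 Downward induction on $i$ gives $p\Delta^i\phi=0$ for all $i \geq 1$.
 Now apply Newton's formula $\phi(x) = \sum_{i=0}^d \binom xi \Delta^i\phi(0)$.
\end{proof}

\subsection{Translation planes}

We use Andr\'e's description \cite{Andre} of a translation plane of order $q=p^h$.
Its points are the vectors of $\fp^{2h}$, and its lines are the cosets of $q+1$ subspaces $W_1, \dots, W_{q+1}$, any two of which are complementary.
The cosets of $W_i$ form the $i$-th direction.

\bigskip

\noindent {\bf Theorem \ref{Thm:Multisets}.}
{\it Let $S$ be an integer multiset in a finite translation plane of characteristic $p$, inequidistributed from exactly $k$ directions.
Suppose that $\mu_S$ is not an integer linear combination of multiplicity functions of lines.
Then $k \geq \frac{p+3}2 - 850\, p \Var(S)$.
If $\Var(S) \leq \frac1{3400}$, then the constant $850$ can be replaced by $4$.}

\begin{proof}
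 Take the functions $g_i$ from Lemma \ref{Lm:Decomposition}, and let $\phi_i$ be the reduction of $g_i$ modulo $1$.
 Number the directions so that the non-constant ones among these functions are $\phi_1, \dots, \phi_\kappa$.
 Then $\kappa \leq k$, and it suffices to prove the bounds for $\kappa$.
 If $\kappa=0$, then $\mu_S = \mu_S(0) + \sum_i (g_i - g_i(0))$ is an integer combination of lines.
 Hence $\kappa \geq 1$.
 Since $\mu_S$ is integer-valued,
 \begin{equation}
  \label{Eq:Relation}
  \phi_1 + \dots + \phi_\kappa \text{ is constant},
 \end{equation}
 and in particular $\kappa \geq 2$.

 For a vector $v$, write $\Delta_v\phi(P) = \phi(P+v)-\phi(P)$.
 Fix $i \leq \kappa$ and a vector $v$.
 For each $j \leq \kappa$ with $j \neq i$, choose $v_j \in W_j$ such that $v_j - v \in W_i$.
 The operator $\Delta_{v_j}$ annihilates $\phi_j$, and it agrees with $\Delta_v$ on functions that are constant on the cosets of $W_i$.
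 Applying all these operators to \eqref{Eq:Relation} gives
 \[
  \Delta_v^{\kappa-1}\phi_i = 0.
 \]
 As $\phi_i$ is non-constant and $v$ is arbitrary, $\kappa \geq 3$.
 There is nothing to prove if $\kappa \geq \frac{p+3}2$.
 So we may assume that $p \geq 5$, and that $d = \kappa-2$ satisfies $1 \leq d < \frac{p-1}2$.
 By Lemma \ref{Lm:Differences}, for all $P$ and $v$ we have
 \[
  \phi_i(P+xv) = \phi_i(P) + F_{P,v}(x)/p, \qquad x \in \fp,
 \]
 where $F_{P,v} \in \fp[X]$ has degree at most $d$.

 Consider a level set of $\phi_i$, and choose a point $O$ outside it.
 Each one-dimensional affine $\fp$-subspace through $O$ contains at most $d$ points of the level set.
 So every level set has density at most $\frac d{p-1} < \frac12$.
 Now choose $P$ and $v$ independently and uniformly at random.
 Then $P$ and $P+v$ are independent, so with probability at least $\frac12$ we have $\phi_i(P) \neq \phi_i(P+v)$, in which case $F_{P,v}$ is non-constant.
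 As $g_i$ has mean zero, Proposition \ref{Prop:Variance} gives
 \[
  \Var(g_i) = \frac1p\, \EE \sum_{x \in \fp} g_i(P+xv)^2 \geq \frac{p-1-2d}{2p\min\{p,\,850d\}}.
 \]
 We sum over $i \leq \kappa$, and use Lemma \ref{Lm:Decomposition} and $d = \kappa-2$, to find
 \begin{equation}
  \label{Eq:Final}
  \frac{p+3}2 - \kappa \leq \min\left\{\frac p\kappa,\, 850\right\} p \Var(S).
 \end{equation}
 This proves the first bound.
 If $\Var(S) \leq \frac1{3400}$, then that bound implies $\kappa > p/4$, and \eqref{Eq:Final} gives the second.
\end{proof}

\noindent {\bf Theorem \ref{Thm:Translation}.}
{\it Let $S$ be a set of density $\alpha \leq \frac1{3400}$ in a finite translation plane of characteristic $p$.
Then $S$ is a union of parallel lines, or it is inequidistributed from at least $\frac{p+3}2 - 4 \alpha p$ directions.}

\begin{proof}
 We have $\Var(S) = \alpha(1-\alpha) \leq \alpha$.
 By Theorem \ref{Thm:Multisets}, it suffices to consider the case where $\mu_S$ is an integer combination of lines.
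 Then parallel lines have intersection numbers with $S$ that are congruent modulo the order $q$ of the plane.
 These numbers lie in $\{0,\dots,q\}$.
 So in an inequidistributed direction, each of them is $0$ or $q$, and $S$ is a union of lines with that direction.
 If there is no inequidistributed direction, then $\mu_S$ is constant by Lemma \ref{Lm:Decomposition}, and $S$ is the empty union.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACW} S.~Adriaensen, B.~Csajb\'ok, and Zs.~Weiner. On equidistributed directions in finite affine planes. arXiv:2609.40023, 2026.

\bibitem{ASW} S.~Adriaensen, T.~Sz\H onyi, and Zs.~Weiner. Multisets with few special directions and small weight codewords in Desarguesian planes. arXiv:2411.19201, 2024.

\bibitem{Alon} N.~Alon. Combinatorial Nullstellensatz. \emph{Combin. Probab. Comput.}, 8:7--29, 1999.

\bibitem{Andre} J.~Andr\'e. \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe. \emph{Math. Z.}, 60:156--186, 1954.

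\bibitem{DLZ} H.~Deng, W.~Li, and W.~Zhang. The strong cylinder conjecture and R\'edei's factorization conjecture in three dimensions. arXiv:2611.11414, 2026.

\bibitem{Ghidelli} L.~Ghidelli. On rich and poor directions determined by a subset of a finite plane. \emph{Discrete Math.}, 343, 2020. arXiv:1903.03881.

\bibitem{GKS} L.~Ghidelli, G.~Kiss, and G.~Somlai. Non-existence of sets with few special directions. arXiv:2609.21779, 2026.

\bibitem{KNW} D.~M.~Kane, J.~Nelson, and D.~P.~Woodruff. On the exact space complexity of sketching and streaming small norms. In \emph{Proceedings of SODA}, 2010.

\bibitem{KS} G.~Kiss and G.~Somlai. Special directions on the finite affine plane. \emph{Des. Codes Cryptogr.}, 92, 2024. arXiv:2109.13992.

\bibitem{LS} L.~Lov\'asz and A.~Schrijver. Remarks on a theorem of R\'edei. \emph{Studia Sci. Math. Hungar.}, 16:449--454, 1981.

\bibitem{Redei} L.~R\'edei. \emph{L\"uckenhafte Polynome \"uber endlichen K\"orpern}. Birkh\"auser, Basel, 1970.

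\bibitem{RS} R.~M.~Roth and P.~H.~Siegel. Lee-metric BCH codes and their application to constrained and partial-response channels. \emph{IEEE Trans. Inform. Theory}, 40:1083--1096, 1994.

\bibitem{Somlai} G.~Somlai. A new proof of R\'edei's theorem on the number of directions. arXiv:2212.12823.

\bibitem{SV} K.-O.~St\"ohr and J.~F.~Voloch. Weierstrass points and curves over finite fields. \emph{Proc. London Math. Soc.}, 52:1--19, 1986.

\bibitem{Szonyi96} T.~Sz\H onyi. On the number of directions determined by a set of points in an affine Galois plane. \emph{J. Combin. Theory Ser. A}, 74:141--146, 1996.

\bibitem{Szonyi99} T.~Sz\H onyi. Around R\'edei's theorem. \emph{Discrete Math.}, 208/209:557--575, 1999.

\bibitem{Wang} Q.~Wang. Four special directions over prime fields: structure and complete classification. arXiv:2609.20495, 2026.

\end{thebibliography}

\end{document}
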